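\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\plus}{\mathbf{+1}}
\newcommand{\minus}{\mathbf{-1}}
\newcommand{\cube}{{\rm cube}}
\newcommand{\cyl}{{\rm cyl}}
\newcommand{\slab}{{\rm slab}}
\newcommand{\err}{\bigl(1+O(e^{-\beta\kappa})\bigr)}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Metastability on Small Tori]{Metastability of the Three-Dimensional Ising Model on Small Tori: Winding Droplets and Sharp Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Metropolis dynamics of the Ising model on the three-dimensional torus of side $L$, in a small irrational field $h>0$, as the temperature tends to zero. The sharp asymptotics of the metastable transition time, due to Bovier and Manzo [BM] and based on Ben Arous and Cerf [BC], concern sufficiently large tori. We determine the exact activation energy, the critical droplets and the pre-factor for every $L\ge 3h^{-2/3}$. The usual cubic droplet, of side about $4/h$, is critical exactly when $L$ exceeds an explicit threshold $8/h+O(h)$. Below this threshold the critical droplet is a cylinder winding around the torus. Below $L\approx 8/(3h)$ it is a slab pierced by a square hole.
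\end{abstract}
\maketitle

\section{Introduction.}

At low temperature and in a small positive field $h$, the kinetic Ising model leaves the minus phase by forming a critical droplet. Neves and Schonmann [NS] identified this droplet in two dimensions. Ben Arous and Cerf [BC] did so in three dimensions, using the isoperimetric results of Alonso and Cerf [AC]. Bovier and Manzo [BM] combined this information with the potential theory of [BEGK] and obtained the mean transition time up to a factor tending to one; see also [BH, Chapter 17].

In these works the torus is so large that the droplet does not feel it. The opposite extreme is $h=0$. There Kim and Seo [KS] proved an Eyring--Kramers law on the three-dimensional torus of large side $L$, with barrier $2L^2+2L+2$. The physics literature describes a crossover when $L$ is of order $1/h$ [RTMS], and cylinders and punched slabs have been seen in simulations of fluids in periodic boxes [P]. To our knowledge, neither the exact activation energy nor the pre-factor was known in this range.

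We compute both, for small irrational $h$ and all $L\ge3h^{-2/3}$. This includes tori much smaller than the usual droplet. Three shapes compete, winding around the torus in zero, one and two directions. The last is a lattice analogue of two sheets joined by a neck, a shape familiar from the min-max theory of surfaces [KMN,Ma].

On a large torus one finds the saddles by minimizing the energy at a fixed volume. This is no longer enough: for $hL$ near $8/3$, a flat slab with the volume of the critical cylinder has about a third of its energy. We first follow the area of the largest projection of the configuration, which confines an optimal path to one of three channels. We then analyze each channel on the lattice scale. Slicing, compression and concavity are used as in Bollob\'as and Leader [BL]. The passage from the landscape to the dynamics is that of [BM].

\section{The setting and the main theorem.}

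Let $\Lambda=(\Z/L\Z)^3$. We identify a configuration with its set $A$ of plus sites, so that $\minus=\emptyset$ and $\plus=\Lambda$. If $\wp(A)$ is the number of edges between $A$ and its complement, the energy is
$$H(A)=\wp(A)-h|A|.$$
When $A$ and $A'$ differ at one site, the transition probability is $P(A,A')=L^{-3}e^{-\beta[H(A')-H(A)]_+}$. With the remaining probability the chain does not move. A \emph{path} is a sequence of single spin flips. We write $\tau$ for the hitting time of $\plus$ starting from $\minus$.

A \emph{quasi-square} or \emph{quasi-cube} is a box whose sides differ by at most one. The least perimeter of $n$ sites of $\Z^2$ is $q(n)=2\lceil2\sqrt n\rceil$. It is attained along a \emph{standard sequence}, which repeatedly lays a bar, site by site, along a longest side of a quasi-square. Set
$$e(n)=q(n)-hn,\qquad \ell=\lceil2/h\rceil,\qquad N=\ell(\ell-1),\qquad m=\lceil4/h\rceil .$$
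For small irrational $h$ the function $e$ has its unique maximum at $N+1$, with value $\G_2=4\ell-h(N+1)$. A \emph{nucleus} is an $\ell\times(\ell-1)$ rectangle with one more site, the \emph{protuberance}, next to a long side. A planar set is \emph{attached} to a face of a body if it lies in the next lattice plane and each of its sites is adjacent to the face.

We consider three families of droplets, with all translations and rotations.

\begin{enumerate}
\item \emph{Cubes.} Let $\theta=1$ if $e(m(m-1))<0$, and $\theta=0$ otherwise. Let $Q$ be an $m\times(m-\theta)\times(m-1)$ box, with $\wp(Q)$ and $H(Q)$ computed in $\Z^3$. A droplet is $Q$ with a nucleus attached to a largest face. Put
\begin{align*}
\G_\cube&=H(Q)+\G_2,\\
C_\cube&=8(1+\theta)(2\ell-1)(m-\ell+1)(m-\theta-\ell+1).
\end{align*}

\item \emph{Cylinders.} Let $Z$ be the product of an $\ell\times(\ell-1)$ rectangle with $\Z/L\Z$. A droplet is $Z$ with a nucleus attached to a face of width $\ell$. Put
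$$\G_\cyl=L\,e(N)+\G_2,\qquad C_\cyl=16(2\ell-1).$$

\item \emph{Perforated slabs.} For an integer $2\le k<2/h$ let
$$\mu_k=2-hk,\qquad r_k=\lceil2k/\mu_k\rceil.$$
Let $T\subset(\Z/L\Z)^2$ be an $r_k\times(r_k-1)$ rectangle with a bar of two sites along a long side. A droplet consists of $k$ consecutive layers equal to the complement of $T$, and one more plus spin at one of the $2k$ sites of these layers above the bar. We call this spin the protuberance as well. Put
\begin{align*}
\G_\slab(k)&=\mu_k\bigl(L^2-r_k(r_k-1)-2\bigr)+4kr_k+2-h,\\
C_\slab(k)&=2(r_k-1)(9k-2).
\end{align*}
\end{enumerate}
Define
\begin{equation}\label{gamma}
\G=\min\Bigl\{\G_\cube,\ \G_\cyl,\ \min_k\G_\slab(k)\Bigr\}.
\end{equation}
Let $C$ be the sum of the constants $C_\cube$, $C_\cyl$, $C_\slab(k)$ over the terms attaining this minimum. The droplets belonging to these terms are called \emph{critical}. We will see that they fit in the torus.

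\begin{thm}\label{main}
There is $h_0>0$ such that, for every irrational $h\in(0,h_0)$ and every $L\ge3h^{-2/3}$, the following holds with some $\kappa=\kappa(h,L)>0$.
\begin{enumerate}
\item[(i)] The minimum of $\max H$ over paths from $\minus$ to $\plus$ is $\G$. Every optimal path visits a critical droplet, and every critical droplet is the only maximum of some optimal path.
\item[(ii)] As $\beta\to\infty$,
$$\E\,\tau=C^{-1}e^{\beta\G}\err.$$
\item[(iii)] The smallest non-zero eigenvalue of $1-P$ is $Ce^{-\beta\G}\err$.
\item[(iv)] $\tau/\E\,\tau$ converges in law to an exponential variable of mean one.
\end{enumerate}
\end{thm}

The three regimes are located as follows. Let
$$W(\la)=\begin{cases}2/\bigl(1+\sqrt{1+\la^2}\bigr),&0\le\la\le4/3,\\ 1/\la,&4/3\le\la\le4,\\ 4/\la^2,&\la\ge4.\end{cases}$$

\begin{corollary}\label{phases}
As $h\to0$, uniformly in $L\ge3h^{-2/3}$,
$$\G=2L^2\,W(hL/2)(1+o(1)).$$
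For small $h$, $\G=\G_\cube$ if and only if $L\ge L_*:=H(Q)/e(N)=8/h+O(h)$. For fixed $\eta>0$ and small $h$, the critical droplets are cylinders if $(8/3+\eta)/h\le L<L_*$, and perforated slabs if $L\le(8/3-\eta)/h$.
\end{corollary}

{\bf Remark.} The cubic case on a large torus is the situation of [BC,BM,BH]; what is new in that case is the exact range of $L$. The parameter $\theta$ appears in [BC] but is omitted in [BM], as noted in [No]. Our $C_\cube$ also differs from the constant printed in [BM], so we include the count. We do not treat $L<3h^{-2/3}$ or rational $h$, and the proof does not give a numerical value of $h_0$.

\section{Basic tools.}

It suffices to prove our statements eventually along any sequence of admissible pairs $(h,L)$ such that
$$h\to0,\qquad \la_L:=hL/2\to\la\in[0,\infty].$$
We fix such a sequence, and $o(1)$ refers to it. Note that $L\to\infty$.

We have $H(Q)=32/h^2+O(1)$, $e(N)=4/h+O(h)$ and $\G_2=2\ell+O(1)$. Moreover,
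\begin{equation}\label{f}
\G_\slab(k)=f(k)+2k+O(1),\qquad f(k):=\mu_kL^2+4k^2/\mu_k,
\end{equation}
where $f''=32/\mu_k^3\ge4$ on $[0,2/h)$. Let $u\in(0,1)$ solve $2u=\la_L(1-u^2)$. Then $f$ is minimal at
\begin{equation}\label{k0}
k_0=\frac{Lu}{1+\la_Lu}=\frac{Lu(1-u^2)}{1+u^2}<0.305\,L.
\end{equation}
At this point $2k_0/\mu_{k_0}=uL$, and $f(k_0)=2L^2(1-u^2)=4L^2/(1+\sqrt{1+\la_L^2})$.

Comparing the three energies gives Corollary \ref{phases}. In particular, cubes can be critical only if $\la\ge4$, cylinders only if $4/3\le\la\le4$, and slabs only if $\la\le4/3$. If $\la\le4/3$, then $u\le1/2+o(1)$, the minimizers of $\G_\slab$ are $k_0+O(1)$, and
\begin{equation}\label{k0b}
\G\le f(k_0)+2k_0+O(1),\qquad k_0\ge1.25\sqrt L .
\end{equation}
The last bound is clear for $\la>0$. For $\la=0$ it follows from $k_0\sim hL^2/4$ and $hL^{3/2}\ge3^{3/2}$.

We use two known theorems.

\begin{thm}[{[BEGK]; see [BM, Theorem 3.1 and Lemmata 3.3, 4.1]}]\label{begk}
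Let $\G$ be the minimum of $\max H$ over paths from $\minus$ to $\plus$. Suppose that every $A\ne\minus,\plus$ is joined to a configuration of lower energy by a path on which $H<H(A)+\G$. Let
\begin{equation}\label{cap}
\mathcal E=\min_\phi\ L^{-3}\sum_{\{A,A'\}}e^{-\beta\max(H(A),H(A'))}\bigl(\phi(A)-\phi(A')\bigr)^2,
\end{equation}
where $\phi(\minus)=0$, $\phi(\plus)=1$, and the sum is over pairs differing at one site. Then $\mathcal E\cdot\E\tau$, and the spectral gap divided by $\mathcal E$, are $1+O(e^{-\beta\kappa})$ for some $\kappa>0$. Also $\tau/\E\tau$ is asymptotically exponential.
\end{thm}

\begin{thm}[{[N,AC]}]\label{iso}
Let $\wp_*(n)$ be the least value of $\wp$ over sets of $n$ sites of $\Z^3$. If $B$ is a quasi-cube and $w\ge0$ is at most the area of its largest face, then $\wp_*(|B|+w)=\wp(B)+q(w)$.
\end{thm}

For a critical droplet $\sigma$, let $\sigma^-$ be $\sigma$ without its protuberance. We call $\sigma^-\to\sigma$ a \emph{critical step}. Adding a site with $j$ plus neighbors changes $H$ by $6-2j-h$. Hence the neighbors of $\sigma$ with energy at most $\G$ are $\sigma^-$ and the configurations $\sigma^+$ obtained by adding a site with three plus neighbors. Let $\hat n(\sigma)$ be the number of the latter.

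The information we need about the landscape is contained in three lemmata, of which the second is the main one.

\begin{lemma}\label{paths}
For each critical $\sigma$ and each choice of $\sigma^+$ there is an increasing path from $\minus$ to $\plus$ through $\sigma^-,\sigma,\sigma^+$ on which $H<\G$ except at $\sigma$.
\end{lemma}

\begin{lemma}\label{gate}
Every path from $\minus$ to $\plus$ on which $H\le\G$ contains a critical step.
\end{lemma}

\begin{lemma}\label{wells}
Every $A\ne\minus,\plus$ is joined to a configuration of lower energy by a path on which $H<H(A)+\G$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemmata \ref{paths} and \ref{gate}. By Lemma \ref{wells} and Theorem \ref{begk}, it remains to compute $\mathcal E$. We claim that
\begin{equation}\label{star}
\mathcal E=e^{-\beta\G}L^{-3}\sum_{\sigma\text{ critical}}\frac{\hat n(\sigma)}{1+\hat n(\sigma)}\ \err .
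\end{equation}
Remove the edges $\{\sigma^-,\sigma\}$ from the graph on $\{H\le\G\}$, and let $\mathcal O$ be the component of $\plus$. By the two lemmata it contains every $\sigma$ and $\sigma^+$, but neither $\minus$ nor any $\sigma^-$. Take $\phi=\hat n/(1+\hat n)$ on critical droplets, $\phi=1$ on the rest of $\mathcal O$, and $\phi=0$ elsewhere. This gives the upper bound.

By this bound and Lemma \ref{paths}, the minimizer in \eqref{cap} is exponentially close to $0$ at each $\sigma^-$ and to $1$ at each $\sigma^+$. Keeping only the edges at critical droplets and minimizing over each $\phi(\sigma)$ gives the lower bound.

We now count. An $\ell\times\ell$ square is the bounding box of $4\ell$ nuclei. Eight have $\hat n=1$ and the others have $\hat n=2$, so together they contribute $4(2\ell-1)/3$. There are $3L^3$ copies of $Q$, each with $2(1+\theta)$ largest faces, and each such face carries $(m-\ell+1)(m-\theta-\ell+1)$ squares. There are $6L^2$ copies of $Z$, each with two faces of width $\ell$ carrying $L$ squares each.

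For slabs of thickness $k$ there are $3L$ positions of the layers, $4(r_k-1)L^2$ holes $T$, and two sites in the bar. After the protuberance, one may add its neighbor in the bar or a neighbor in an adjacent layer of the slab. Thus $\hat n=2$ in the two outer layers and $\hat n=3$ in the others, and the $k$ layers contribute $\frac43+\frac34(k-2)=(9k-2)/12$. Altogether the sum in \eqref{star} is $L^3C$.
\end{proof}

\section{Proof of Lemmata \ref{paths} and \ref{wells}.}

Let $M=(m-\theta)(m-1)$ be the area of the smallest face of $Q$. Then $|Q|=mM$ and $\wp(Q)=2M+m\,q(M)$. By the definitions of $m$ and $\theta$, we have $e(w)>0$ for $0<w\le M$, while $e<0$ at the area of any larger quasi-square.

\begin{proof}[Proof of Lemma \ref{paths}]
(1) \emph{Cubes.} Grow quasi-cubes by covering a largest face with a standard sequence. The energy of the quasi-cubes increases up to $Q$ and decreases afterwards. An incomplete layer adds at most $\G_2$, with equality only for a nucleus. Closing up around the torus only lowers the energy. The choices can be made so as to pass through $\sigma^-,\sigma,\sigma^+$.

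(2) \emph{Cylinders.} First fill a line, at energy at most $4L+2<\G$. Then pass through cylinders with quasi-square cross-section, covering a widest face each time. Among these cylinders $Z$ has strictly the largest energy.

Cover a face of width $i<\ell$ by successive rows of length $i$. The energy then exceeds that of the next cylinder by at most $2i+2-h<\G_2$. Cover a face of width $i\ge\ell$ by a standard sequence up to the $i\times i$ square, and then by rows, each of which lowers the energy when complete. This layer adds at most $\G_2$, again with equality only for a nucleus.

(3) \emph{Slabs.} Write $\mu=\mu_k$ and $r=r_k$. We work in $k$ consecutive horizontal layers and fill one vertical segment at a time. First build the prism over one full row and one full column. Meanwhile $H\le4kL+4L<1.3L^2<\G$. The hole is now a square of side $L-1$. Shrink it along a reversed standard sequence passing through $T$.

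With a hole of area $n$ the energy is $\mu(L^2-n)+kq(n)$. If $q(n-1)=q(n)$, the first spin of the next segment costs $2-h$ and the others lower the energy. Otherwise all spins of the segment lower it. The highest points therefore occur when $n-2$ is the area of a quasi-square. Their height changes by $2k-\mu g$ when this area increases by the gap $g$ to the next one. Since $\mu(r-1)<2k<\mu r$, the unique maximum is at $n=r(r-1)+2$, and it equals $\G_\slab(k)$.

If $\sigma^+$ adds the other site of the bar, include this site from then on. This lowers the energy, and its segment can later be filled starting from it.

The complete slab has energy $\mu L^2$. Further layers, filled row by row, keep the energy below $\mu L^2+2L+2$. This is less than $\G$, since $\G-\mu L^2\ge2k^2-O(1)\ge3L$ by \eqref{f} and \eqref{k0b}.
\end{proof}

The next proof adapts the argument of Olivieri given in [BM, Lemma 5.2]. A minimal choice of path replaces the isoperimetric input used there. It rests on the inequality
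\begin{equation}\label{sub}
H(A\cup B)+H(A\cap B)\le H(A)+H(B).
\end{equation}

\begin{proof}[Proof of Lemma \ref{wells}]
Among the increasing paths $\emptyset=\omega_0,\dots,\omega_n$ with $n\ge1$, $\max H\le\G$ and $H(\omega_n)\le0$, take a shortest one. It exists by Lemma \ref{paths}.

Let $U$ minimize $H$ among the non-empty subsets of $\omega_j$. By \eqref{sub}, $H(\omega_i\cap U)\le H(\omega_i)\le\G$ for $i\le j$. So $H(U)\le0$ forces $U=\omega_n$. Consequently, all non-empty subsets of $\omega_{n-1}$ have positive energy, and all non-empty proper subsets of $\omega_n$ have energy above $H(\omega_n)$. In particular the site $\omega_1$ has a neighbor in $\omega_n$.

By the symmetries of the torus, we may assume that $A$ contains $\omega_1$ but not this neighbor. Then
$$H(A\cup\omega_j)-H(A)\le H(\omega_j)-H(A\cap\omega_j).$$
The right-hand side is less than $\G$ for $1\le j<n$ and negative for $j=n$.
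\end{proof}

\section{The macroscopic shape of an optimal path.}

A \emph{line} is a set of $L$ sites parallel to an axis. Relative to a given set it is empty, full or \emph{mixed}. A mixed line carries at least two boundary edges, and exactly two if it meets the set in an arc. Let $a_i$ and $b_i$ be the fractions of lines in direction $i$ that are non-empty and full for $A$. Put $a^*=\max_ia_i$ and $V=|A|/L^3$.

The \emph{slices} in direction $i$ are the intersections of $A$ with the $L$ planes orthogonal to that direction, and $\av{\cdot}$ denotes their average. If a slice $S$ has perimeter $p(S)$ in its plane, put $\alpha=|S|/L^2$ and $\pi=p(S)/(2L)$. Then
\begin{equation}\label{slice}
\frac{\wp(A)}{2L^2}\ge a_i-b_i+\av\pi,\qquad b_i\le\alpha\le a_i,\qquad\av\alpha=V.
\end{equation}
The \emph{class} $\nu\in\{0,1,2\}$ of a slice is the number of directions in which it contains a full line. Counting mixed rows and columns gives $\pi\ge\alpha\rho_\nu(\alpha)$, where
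$$\rho_0(x)=2/\sqrt x,\qquad\rho_1(x)=1/x,\qquad\rho_2(x)=2\sqrt{1-x}/x.$$
The function $\rho=\min_\nu\rho_\nu$ is decreasing and changes branch at $1/4$ and $3/4$. The function $I(x)=x\rho(x)$ is concave.

In this section $\la<\infty$ and $v=W(\la)$. Then
$$\rho(v)=\la,\qquad\G=2L^2(v+o(1)).$$

\begin{lemma}\label{proj}
Consider configurations with $L\to\infty$ along which $V,a_i,b_i$ and $\wp/(2L^2)$ converge, and denote the limits by $V,a_i,b_i$ and $\Pi$. Suppose that $a:=a_3=a^*>0$, and that $a\le3/4$ or $V\le2/5$. Then
$$\Pi\ge a+V\rho(a).$$
If equality holds, then either $b_3=0$, or else $a=3/4$, $b_3=3/8$, and $(a_j,b_j)=(3/4,0)$ for some $j\neq3$.
\end{lemma}

\begin{proof}
Write $b=b_3$. For $b=0$ the inequality follows from \eqref{slice}, so let $b>0$. The function $I(x)-\rho(a)x$ is concave and vanishes at $a$. Bounding it below by its chord on $[b,a]$, we see from \eqref{slice} that $\Pi>a+V\rho(a)$ whenever
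\begin{equation}\label{chord}
(a-V)\bigl(\rho(b)-\rho(a)\bigr)>a-b.
\end{equation}

(1) \emph{$a\le1/2$.} The Loomis--Whitney inequality $V^2\le a_1a_2a_3$ [LW] gives $V\le a^{3/2}$. Projecting the full lines in the other two directions gives $b\le a_1a_2\le a^2$. The function
$$y\mapsto(a-a^{3/2})(2/y-\rho(a))+y^2-a$$
decreases on $(0,a]$, because $a^3<a-a^{3/2}$. At $y=a$ it equals $(1-\sqrt a)\bigl(2-I(a)-a(1+\sqrt a)\bigr)>0$. Taking $y=\sqrt b$ proves \eqref{chord}.

(2) \emph{$a>3/4$.} Now $b\le V\le2/5$, so $(a-V)/(a-b)\ge0.35/(0.75-b)$, and $\rho(a)\le4/3$. The ratio $(\rho(b)-4/3)/(0.75-b)$ equals $4/(3b)\ge10/3$ for $b\ge1/4$, and is at least $32/9$ for $b\le1/4$. Again \eqref{chord} holds.

(3) \emph{$1/2<a\le3/4$.} We argue at finite $L$, with $a=a^*$. Compress $A$ in direction $i$ by moving the plus sites of each line in that direction to an initial segment of $\{1,\dots,L\}$. This preserves $V,a_i,b_i$. It does not increase $a_j$ for $j\neq i$: in each $(i,j)$-plane, the number of non-empty $j$-lines becomes the largest occupation of an $i$-line. In the same way it does not decrease $b_j$.

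Repeat until the set is stable in all directions. Its slices in direction $3$ are nested Young diagrams, and their mean $\av\pi$ is at most the original value of $a_1-b_1+a_2-b_2$. So \eqref{slice} holds with these slices in place of those of $A$.

Let $xL$ and $yL$ be the extents of a slice in directions $1$ and $2$, so that $\av x\le a_2$ and $\av y\le a_1$. As the slices are nested, we may assume, exchanging the two directions if necessary, that $y=1$ implies $x=1$. The extents $\xi,\eta$ of the smallest slice satisfy $\xi,\eta\le a$ and $\xi\eta\ge b$.

Every slice has $\pi-\alpha/a\ge-o(1)$. If $x<1$, then $\pi=x+y$, and so
$$\pi-\alpha/a\ge G(x,y):=x+y-xy/a=a-(a-x)(a-y)/a.$$
We claim that $G(x,y)\ge G(\xi,\eta)(1-x)/(1-\xi)$. If $\min(x,y)\le a$, then even $G(x,y)\ge G(\xi,\eta)$. Otherwise, since $a\ge1/2$,
$$G(x,y)\ge a-\frac{(x-a)(1-a)}a\ge a\,\frac{1-x}{1-a},$$
which suffices because $G(\xi,\eta)\le a$. Averaging, and using $4\xi(1-\xi)\le1$, we obtain in a subsequential limit
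$$\Pi-a-V/a\ \ge\ -b+4(1-a_2)\,\xi\bigl(\eta+\xi(1-\eta/a)\bigr)\ \ge\ 0 .$$
Equality throughout requires $\xi=1/2$, $a_2=3/4=a$, $\eta=a$ and $b=3/8$. Since $y\ge\eta$ and $\av y\le a$, only a vanishing fraction of the slices then has $y=1$. Hence $b_2=0$.
\end{proof}

Choose a small $c>0$ depending on $\la$, and then a much smaller $\eps>0$. Constants in $O(c)$ depend on $\la$; those in $O(\eps)$ and $O(\sqrt\eps)$ may also depend on $c$. A slice is \emph{efficient} if it is non-empty and $\pi\le(\la+c)\alpha$. A configuration is \emph{regular in direction $i$} if
$$H\le\G,\qquad|a_i-v|\le\eps,\qquad b_i\le\eps,\qquad V\le0.88\,v.$$

\begin{lemma}\label{reg}
Let $A$ be regular in direction $i$, and consider its slices in that direction.
\begin{enumerate}
\item[(a)] The inefficient slices contribute $O(\eps)$ to $\av\pi$ and to $\av\alpha$. Efficient slices have $\alpha\ge v-O(c)$, and there are at most $0.9L$ of them.
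\item[(b)] All efficient slices have the same class $\nu$, and $\rho_\nu(v)=\la$. If $\nu=0$, all $b_j$ are $O(\eps)$. If $\nu=1$, their full lines have a common direction $j$, with $a_j-b_j=O(c)$, and $b_{j'}=O(\eps)$ for $j'\ne j$.
\item[(c)] If $\nu\in\{0,1\}$, then $a_i+V(\rho_\nu(a_i)-\la)\le v+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{slice}, $\av{\pi-\la\alpha}\le3\eps$. Every slice has $\pi-\la\alpha\ge-O(\eps)$, because $\alpha\le v+\eps$. For an inefficient slice this quantity is at least $c\alpha$ and at least $c\pi/(\la+c)$. This proves the first claim. The others follow from $\rho(\alpha)\le\la+c$ and $V\le0.88v$.

(b) An efficient slice of class $\nu$ has $\rho_\nu(a_i)\le\la+c$. For small $c$ this forces $\rho_\nu(v)=\la$. In particular, classes $0$ and $2$ cannot both occur.

Suppose that an efficient slice has class $1$, with full rows. Then $1/4\le v\le3/4$, and all efficient slices have $\pi\le1+O(c)$. All columns of our slice are mixed, so only a fraction $O(c)$ of its rows is. The union $U$ of its full rows therefore has area $(v-O(c))L^2$.

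Any efficient slice $S'$ differs from $U$ in $O(c)L^2$ sites, as both lie in the projection of $A$. Hence a fraction $1-O(c)$ of the columns of $S'$ is mixed, and only a fraction $O(c)$ of its rows. It follows that $S'$ has a full row and an empty row. So it has class $1$, with the same direction. The statements on $a_j$ and $b_j$ now follow from (a).

(c) Efficient slices satisfy $\pi\ge\rho_\nu(a_i)\alpha$. Since $\rho_\nu(a_i)\le\la+c/2$, the others satisfy
$$\pi-\rho_\nu(a_i)\alpha\ge c'\pi\ge2c'\sqrt{b_i},$$
with $c'>0$ depending on $c$ and $\la$. There are at least $L/10$ of these, and $b_i\le\eps$. Their excess thus compensates the term $-b_i$ in \eqref{slice}.
\end{proof}

\begin{lemma}\label{channel}
There is $c_1>0$ with the following property. Every path from $\minus$ to $\plus$ with $H\le\G$ has a time interval $[t_0,t_1]$ on which it is regular in a fixed direction $i$, satisfies $a^*\le v+\eps$, and is in one of the following cases throughout.
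\begin{enumerate}
\item[(0)] $\la\ge4$, $\nu=0$, and $V$ goes from below $v^{3/2}-c_1$ to above $v^{3/2}+c_1$.
\item[(1)] $4/3\le\la\le4$, $\nu=1$ with a fixed direction $j$, and $V$ goes from below $v^2-c_1$ to above $v^2+c_1$.
\item[(2)] $\la\le4/3$, and all efficient slices have class $2$. At $t_0$, either $a_i\le v-c_1$, or $\la=4/3$ and $V\le0.01$. At $t_1$, either $a_i\ge\min(v+c_1,1)$, or $V\ge0.37$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose constants $0<\delta\ll\delta'\ll\eps$ below. Let $t_1$ be the first time at which
$$a^*\ge\min(v+\delta,1),\qquad\text{or}\qquad\la<4/3,\ \ a^*\ge3/4,\ \ V\ge2/5.$$
Lemma \ref{proj} applies to limits of configurations visited up to time $t_1$. If the second condition stops the path, it gives $a^*+V(\rho(a^*)-\la)\le v+o(1)$. On $[3/4,1)$ we have $|\rho'(x)|\ge1/(x\sqrt{1-x})\ge8/3$. Since $\frac25\cdot\frac83>1$, it follows that $a^*\ge v-o(1)$ at $t_1$ in all cases.

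We use the equality case of Lemma \ref{proj} and compactness twice. First, for small $\delta'$, any configuration up to time $t_1$ with $a_i\ge v-2\delta'$ satisfies
\begin{equation}\label{dich}
b_i\le\eps,\qquad\text{or}\qquad\la=4/3\ \text{ and }\ |b_i-3/8|\le\eps .
\end{equation}
Next, let $i$ be a direction with $a_i=a^*$ at $t_1$. For small $\delta$, if the second alternative holds at $t_1$, then another direction $j$ has $a_j>v-\delta'$ and $b_j\le\eps$. In this \emph{exceptional} case we replace $i$ by $j$.

If $\la\ge4/3$, then $a^*=v+\delta+o(1)$ at $t_1$. By Lemma \ref{proj}, either $V\ge2/5$ or $V(\la-\rho(v+\delta))\ge\delta-o(1)$. As $\rho$ is Lipschitz near $v$, we get $V>V_0$ for some $V_0\in(0,v^2/100)$ depending only on $\la$. If $\la<4/3$, put $V_0=0$.

Let $t_0$ be the last time before $t_1$ at which $a_i\le v-\delta'$ or $V\le V_0$. A step changes $b_i$ by at most $L^{-2}$, so \eqref{dich} gives $b_i\le\eps$ on $[t_0,t_1]$. The bound $V\le0.88v$ follows from Loomis--Whitney if $\la\ge4/3$, and from the definition of $t_1$ otherwise. So the path is regular on this interval.

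For $\la<4/3$ we are in case (2). For $\la\ge4/3$, Lemma \ref{reg}(a) and $V\ge V_0-o(1)$ provide at least two efficient slices at all times. A step changes only one slice, so their class and direction are constant. In the exceptional case the original direction has both $b$ and $a-b$ close to $3/8$ at $t_1$. By Lemma \ref{reg}(b) the class is then $2$, and $V\ge3/8-\eps\ge0.37$.

Finally let $\nu\in\{0,1\}$. Lemma \ref{reg}(c) gives
$$V(t_1)\ge\frac{\delta}{\rho_\nu(v)-\rho_\nu(v+\delta)}-o(1).$$
It also gives $V(t_0)\le V_0$ or
$$V(t_0)\le\frac{\delta'}{\rho_\nu(v-\delta')-\rho_\nu(v)}+o(1).$$
By strict convexity, these bounds lie on either side of $1/|\rho_\nu'(v)|$. This number is $v^{3/2}$ for $\nu=0$ and $v^2$ for $\nu=1$.
\end{proof}

\section{Proof of Lemma \ref{gate}.}

Fix a path from $\minus$ to $\plus$ with $H\le\G$. If $\la<\infty$, we restrict it to the interval of Lemma \ref{channel}. If $\la=\infty$, we keep the whole path, count it as case (0), and read $O(\eps)$ as $o(1)$. For finite $\la$ we have $|Q|/L^3\to v^{3/2}$ in case (0), and $|Z|/L^3\to v^2$ in case (1).

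Counting rows and columns gives two facts about planar sets of class $0$:
\begin{enumerate}
\item[(E1)] A set with the area and perimeter of a quasi-square is a quasi-square.
\item[(E2)] A set containing a quasi-square, and with perimeter larger by $2$, consists of that quasi-square and a bar along one side.
\end{enumerate}

\subsection*{The cube}
We need three inequalities. Stacking nested planar minimizers shows that, for any finite family of non-negative integers,
\begin{equation}\label{stack}
2\max_zn_z+\sum_zq(n_z)\ge\wp_*\Bigl(\sum_zn_z\Bigr).
\end{equation}
From $4\sqrt n\le q(n)<4\sqrt n+2$ we get
\begin{equation}\label{merge}
q(n)+q(n')-q(n+n')\ge\tfrac13\sqrt{n'}\qquad(n\ge n'\ge1).
\end{equation}
Lastly,
\begin{equation}\label{exch}
q(n)+q(M+N-n)>q(M)+q(N)\qquad(N<n<M).
\end{equation}
To see this, write the two arguments on the left as $N+i\le M-i$. Suppose that $[M-i,M)$ contains $t$ areas of quasi-squares, so that $q(M)-q(M-i)=2t$. The gaps between such areas are non-decreasing. The gap after $N$ is $\ell$, and the gap before $M$ is $m-1>\ell$. Hence the $t$ gaps after $N$ have total length less than $i$, and $q(N+i)-q(N)\ge2t+2$.

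The next lemma is a torus version of a uniqueness result of [AC].

\begin{lemma}\label{cubelem}
In case (0), a configuration $A$ of the path with volume $|Q|+N$ is a copy of $Q$ with an $\ell\times(\ell-1)$ rectangle attached to a face.
\end{lemma}

\begin{proof}
Since $\wp$ is even and $H(A)\le\G_\cube$,
\begin{equation}\label{pcube}
\wp(A)\le\wp(Q)+q(N)=\wp_*(|A|)=(6+o(1))m^2 .
\end{equation}
Fix any direction. Let $n_z$ be the areas of the slices, $\bar n$ their maximum, and $F$ the number of full lines in this direction. Then $F=O(\eps)m^2$; for $\la=\infty$ this follows from $F\le|A|/L$.

We first show that
\begin{equation}\label{planar}
p(S)\ge q(|S|)\ \text{ for all slices, strictly unless $S$ has class $0$.}
\end{equation}
For $\la>4$ this is clear, because $\bar n/L^2$ stays below $1/4$ by a positive amount. (For $\la=\infty$, use $\bar n\le F+\wp(A)/2$.) For $\la=4$ we have at least $p(S)\ge(4-O(\eps))\sqrt{|S|}$. So in all cases
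$$2\bar n+4\sum_z\sqrt{n_z}\le(6+O(\eps))m^2.$$
Now $\sum\sqrt{n_z}\ge|A|/\sqrt{\bar n}$, and $2x+4m^3/\sqrt x$ has its minimum $6m^2$ at $x=m^2$. Therefore
\begin{equation}\label{coarse}
\bar n=(1+O(\sqrt\eps))m^2,\qquad\sum_z\sqrt{n_z}\bigl(1-\sqrt{n_z/\bar n}\bigr)=O(\eps)m^2 .
\end{equation}
If $\la=4$, then $A$ is regular in our direction, with $O(\sqrt\eps)$ in place of $\eps$. Its efficient slices cannot have class $1$, by Lemma \ref{reg}(b), since $a_j-b_j\ge1/8-O(\eps)$ for all $j$. A slice of non-zero class thus has $\pi\ge\max(1,(4+c)\alpha)$. This completes the proof of \eqref{planar}. We conclude that
$$\wp(A)\ge2\bar n-2F+\sum_zq(n_z).$$

By \eqref{coarse}, at most $1.1m$ slices have area above $\bar n/2$. As $L\ge(2-o(1))m$, at least $0.8m$ do not. Suppose $F\ge1$, so that all $n_z\ge F$. Merge these small areas in pairs and apply \eqref{merge} and \eqref{stack}. This gives
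$$\wp(A)\ge\wp_*(|A|)+m\sqrt F/9-2F>\wp_*(|A|),$$
contrary to \eqref{pcube}. So $F=0$, and equality holds in the bounds above. All slices have class $0$ and minimal perimeter, the largest equals the projection of $A$, and non-empty lines meet $A$ in arcs.

By merging again, at most one slice has area in $[1,N]$. No slice has area $n\in(N,M)$. Indeed, \eqref{stack} for the other slices and Theorem \ref{iso} would give
$$\wp(A)\ge q(n)+\wp(Q)-q(M)+q(M+N-n),$$
which contradicts \eqref{exch} and \eqref{pcube}.

Call a slice \emph{large} if its area is at least $M$. Each direction has at most $m$ large slices. If all three had fewer, then $|A|\le(m-1)^3+3N<|Q|+N$. So some direction has exactly $m$. In this direction let $\bar n=M+d$, let $j$ slices have area above $M$, and let $w\le N$ be the total area of the slices that are not large. Then $jd\ge N-w$ and
$$\wp(A)\ge\wp(Q)+2(j+d)+q(w)\ge\wp(Q)+q(N-w)+q(w).$$
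By \eqref{merge} and \eqref{pcube}, $w\in\{0,N\}$.

If $w=N$, all large slices equal the projection, and (E1) gives the result. If $w=0$, then $\{j,d\}=\{\ell,\ell-1\}$. Hence $j$ slices equal the projection and the other $m-j$ have area $M$. By (E1) and (E2), the projection is a quasi-square of area $M$ with a bar of length $d<m-1$, and it contains no other quasi-square of area $M$. As lines meet $A$ in arcs, the result follows.
\end{proof}

\subsection*{The cylinder}
In case (1) we slice orthogonally to the direction $j$ of Lemma \ref{channel}. Let $n_z$ be the areas of the slices, and let $J$ be the number of slices with $n_z>N$.

\begin{lemma}\label{cyllem}
In case (1), let $A$ be a configuration of the path with $|A|=LN+w$, where $0\le w\le N$. Then $J\ne L-1$. If $w=N$ and $J<L$, then $A$ is a copy of $Z$, with axis $j$, with an $\ell\times(\ell-1)$ rectangle attached to a face.
\end{lemma}

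\begin{proof}
Let $d=L^2(a_j-b_j)=O(c)L^2$. The intersection of all slices has area $(v^2-O(c))L^2$. It meets a fraction at most $v+\eps$ of the rows and of the columns, because $a^*\le v+\eps$. So both fractions are $v+O(c)$.

A slice has at most $d$ further sites, and $v\le3/4$. Hence only a fraction $O(c)$ of its rows and columns is full. If it contains a full line, it meets all lines across that one, and then $\pi\ge1+v-O(c)$. On the other hand $q(n_z)/(2L)=2v+O(c)$. Thus \eqref{planar} holds, and
\begin{equation}\label{pcyl}
\wp(A)\ge2d+\sum_zq(n_z).
\end{equation}

All $n_z$ are within $d$ of their mean $n^\circ$, and $\sqrt{n^\circ}=2/h+O(1)$. Taylor's formula gives $\sum\sqrt{n_z}\ge L\sqrt{n^\circ}-O(c)d$. Since $4\sqrt{n^\circ}-hn^\circ=e(N)+O(h)$, we obtain
$$H(A)\ge Le(N)+(2-O(c))d-O(1).$$
Comparison with $\G_\cyl$ shows that $d\le1.1\ell$. If $J<L$, then all $n_z\le N+d$, and so $w\le Jd$.

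Suppose $J=L-1$. The remaining slice has $q(n_z)\ge q(N)-4$. Since $J\ge1.3\ell$,
$$H(A)-Le(N)\ge2J+\frac{2w}J-hw-4\ge2J+\frac{2N}J-hN-4\ge4.1\ell-hN .$$
This exceeds $\G_2$, a contradiction.

Now let $w=N$ and $J<L$. Then $n^\circ\ge N+0.24\ell$, so every $n_z$ is at least $N-0.86\ell>(\ell-1)^2$. By \eqref{pcyl}, $\wp(A)\ge Lq(N)+2(J+d)$. By parity and $H(A)\le\G_\cyl$, also $\wp(A)\le(L+1)q(N)$. Since $Jd\ge N$, we have $\{J,d\}=\{\ell,\ell-1\}$ and equality throughout. Hence $J$ consecutive slices equal the projection, of area $N+d$, and the others equal the intersection, of area $N$. Now apply (E1) and (E2).
\end{proof}

\subsection*{Conclusion in cases (0) and (1)}
Let $D$ be $Q$ or $Z$, respectively. Follow the path from its last visit to volume $|D|$, and consider the steps from volume $|D|+N$ to $|D|+N+1$.

In case (1) we start with $J<L$, and a step changes $J$ by at most one. So Lemma \ref{cyllem} keeps $J<L-1$ up to the first such step. In both cases this step therefore starts from a copy of $D$ with a rectangle attached, of energy $H(D)+\G_2-2+h$. The new site must have two plus neighbors. Hence it lies on the same face next to the rectangle, and $\G=H(D)+\G_2$.

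The step is critical, except in two situations. We show that in each of them the volume stays below $|D|+2m^2$ until it returns to $|D|+N$.

\emph{The new site is next to a short side.} This is necessarily so on a face of $Z$ of width $\ell-1$. Let $B$ be $D$ together with the $(\ell+1)\times(\ell-1)$ bounding rectangle of the layer. A set $A\subset B$ of volume at least $|D|+N+1$ misses at most $\ell-2$ sites of $B$. Every line meeting $B$ contains at least $\ell-1$ of its sites. So $\wp(A)\ge\wp(B)$, and $H(A)\ge\G-h(\ell-2)$. Adding a site outside $B$ costs at least $2-h$, which is too much since $h(\ell-1)<2$. The path stays inside $B$, and in case (1) it returns with $J\le\ell+1<L-1$.

\emph{The rectangle lies on a smallest face of $Q$.} Let $B$ be the box obtained by covering this face. Suppose that, before the return, the path reaches a set $A$ for which $Y=A\setminus B$ has $N+1$ sites. Take the first such time. Then $|A\cap B|=|Q|+w$ with $0<w\le M$, and Theorem \ref{iso} gives $H(A\cap B)\ge H(Q)+e(w)>H(Q)$.

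We claim that $\wp(A\cup B)\ge\wp(B)+4\ell$. For each site of $Y$, take its first coordinate that is outside the range of $B$, and assign the site to the plane in which this coordinate is constant. This splits $Y$ into planar pieces. The rows and columns of a piece miss $B$, and different pieces have none in common. So at least $\lceil2\sqrt{N+1}\rceil=2\ell$ lines meet $Y$ and miss $B$. This proves the claim if $A\cup B$ has no full line.

A full line contains at least $L-m-1\ge0.99m$ sites whose coordinate along it is outside the range of $B$. These alone give $1.98m$ non-empty lines missing $B$. There are at most $3(N+1)/(0.99m)\le0.77m$ full lines. Since $1.98m-0.77m>2\ell$, the claim holds in this case too.

By \eqref{sub} we now have $H(A)>H(Q)+4\ell-h(N+1)=\G$, which is impossible. So the volume stays at most $|B|+N$.

After each return the argument applies again. The final volume exceeds $|D|+2m^2$, so one of the steps is critical.

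\subsection*{The perforated slab}
In case (2) we slice orthogonally to the regular direction $i$. Let $T\subset(\Z/L\Z)^2$ be the set of empty lines in that direction, and let $n=|T|$. Let $\bar p(T)\ge4\sqrt n$ be twice the total number of rows and columns meeting $T$. Call a slice \emph{thick} if $|S|\ge L^2/4$, and \emph{thin} otherwise. Let $K$ be the number of thick slices, and put $\mu=2-hK$ and $e(S)=p(S)-h|S|$.

A thin slice has $e(S)\ge2.6\sqrt{|S|}$ and $|S|\ge b_iL^2$. By Lemma \ref{reg}(a), at least $L/20$ slices are thin. Since $b_i\le\eps$, this gives $0.1\sum_{\rm thin}\sqrt{|S|}\ge2b_iL^2$. So \eqref{slice} yields
\begin{equation}\label{s1}
H\ge2(L^2-n)+\sum_{\rm thick}e(S)+2.5\sum_{\rm thin}\sqrt{|S|}.
\end{equation}
For a slice of class $2$, all rows and columns meeting $T$ are mixed, so $p(S)\ge\bar p(T)$. Any other thick slice is inefficient, so $e(S)\ge cL/3$. Also $4\sqrt n-h(L^2-n)=O(\sqrt\eps)L$, since $\rho_2(v)=\la$. Therefore each thick slice satisfies
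\begin{equation}\label{s2}
e(S)\ge\min\bigl(\bar p(T),\,4\sqrt n+cL/4\bigr)-h(L^2-n).
\end{equation}
Put $\psi=\mu\sqrt n-2K$. When $\mu>0$, \eqref{s1} and \eqref{s2} combine to
\begin{equation}\label{s3}
H\ge f(K)-\frac{\psi^2}\mu+K\min\Bigl(\bar p(T)-4\sqrt n,\frac{cL}4\Bigr)+2.5\sum_{\rm thin}\sqrt{|S|}.
\end{equation}

\medskip\noindent(1) \emph{The band $|\psi|\le20$.}
Here
$$K=\frac{2\sqrt n-\psi}{2+h\sqrt n}\le0.52L,\qquad\mu=\frac{4+h\psi}{2+h\sqrt n}\ge1.$$
By \eqref{s3}, \eqref{k0b} and $f''\ge4$, we get $K=k_0+O(\sqrt{k_0})\to\infty$. Since $H\le\G_\slab(K)$, the last two terms of \eqref{s3} add up to at most $2K+O(1)$. This has two consequences.

First, $\bar p(T)\le4\sqrt n+3$. So the minimum in \eqref{s2} is $\bar p(T)$, and equality in \eqref{s2} requires $S=T^c$ and $p(S)=\bar p(T)$. Second, no thin slice has area $L^2/4-1$ or more, since it would contribute more than $1.2L$. So $K$ cannot change in a step inside the band.

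\medskip\noindent(2) \emph{The path crosses the band.}
Put $u=\sqrt n/L$, $s=K/L$, $u_*=\sqrt{1-v}$ and $\bar u=(u+u_*)/2$. Then $\psi=2L\bigl(u-s(1+\la_Lu)\bigr)$. By \eqref{s1} and \eqref{s2},
$$o(1)\ge1-u^2+s\bigl(2u-\la(1-u^2)\bigr)-v=2(u-u_*)\bigl(s(1+\la\bar u)-\bar u\bigr).$$
The function $x/(1+\la x)$ is strictly increasing. Hence $a_i\le v-c_1$ implies $\psi>20$, and $a_i\ge v+c_1$ implies $\psi<-20$.

Consider the other endpoint conditions of Lemma \ref{channel}. If $\la=4/3$ and $V\le0.01$, then $s\le0.04$ and $u$ is close to $1/2$, so $\psi>20$. If $V\ge0.37$, then $s\ge0.36$ by Lemma \ref{reg}(a), while $u/(1+\la u)\le0.31$ by \eqref{k0} and regularity. So $\psi<-20$. If $a_i=1$, then $\psi=-2K$, and this is below the band because $K$ is large in the band.

Thus $\psi>20$ at $t_0$ and $\psi<-20$ at $t_1$. A step changes $\psi$ by at most $6$. So a stretch of the path lies in the band and goes from $\psi\ge14$ to $\psi\le-14$. On it $K$ has a constant value $k$. With $r=r_k$, it starts with $\sqrt n\ge r+6$ and ends with $\sqrt n\le r-7$.

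\medskip\noindent(3) \emph{The critical step.}
Let $R_1$ and $R_2$ be the numbers of rows and of columns containing at least two points of $T$. Let $j$ be the total number of rows and columns containing exactly one. Then
$$\bar p(T)=2(R_1+R_2+j),\qquad n\le R_1R_2+j.$$
In the band this gives $n-2\sqrt n-2\le R_1R_2\le(\sqrt n+1)^2$. Hence our stretch contains a step $A'\to A$ at which $R_1R_2$ drops below $r^2$. This step removes from $T$ a point $x$ lying in a line, say a row, with exactly two points of $T$. From now on $T,n,R_1,R_2,j$ refer to $A'$.

Put $\Delta=R_1+R_2-2r\ge0$. We claim that
\begin{equation}\label{s4}
n-j\le r(r-1)+2+\Delta(r-1).
\end{equation}
Always $n-j\le(R_1-1)R_2+2$. If $\Delta=0$, then $R_1=R_2=r$ and we are done. If $\Delta\ge1$ and the step leaves $R_2$ unchanged, then $(R_1-1)R_2\le r^2-1$, which suffices. If the step also lowers $R_2$, then $n-j\le(R_1-1)(R_2-1)+3$. This is at most $r(r-1)+3$ for $\Delta=1$, and at most $r^2+2$ for $\Delta\ge2$. So \eqref{s4} holds.

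Apply \eqref{s1} to $A$, whose hole is $T\setminus\{x\}$. Bound the unchanged thick slices by \eqref{s2} for $A'$. Bound the changed slice, if it is thick, by \eqref{s2} for $A$. Since $\bar p(T\setminus\{x\})\ge\bar p(T)-2j$, we find with \eqref{s4} that
\begin{align*}
H(A)&\ge\mu(L^2-n)+k\,\bar p(T)+2-h-2j\\
&\ge\G_\slab(k)+\Delta\bigl(2k-\mu(r-1)\bigr)+j(2k-\mu-2).
\end{align*}
The coefficients of $\Delta$ and $j$ are positive, and $H(A)\le\G\le\G_\slab(k)$. So $\G=\G_\slab(k)$, $\Delta=j=0$, $n=r(r-1)+2$, and all the inequalities used are equalities.

It follows that the thin slices are empty and that the $k$ thick slices are consecutive. Of these, $k-1$ equal $T^c$ and one equals $T^c\cup\{x\}$. The set $T$ consists of $r-1$ rows occupying the same $r$ columns, and a row with two points in these columns, one of which is $x$. Since $p(T)=\bar p(T)$, each non-empty row and column of $T$ is an arc. So $T$ is an $r\times(r-1)$ rectangle with a bar of two sites along a long side, and $A'\to A$ is a critical step. This completes the proof of Lemma \ref{gate}. \qed

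\end{document}
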